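\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathfrak{F}_\Omega}
\newcommand{\LL}{\mathcal{L}}

\title[Pfaffian definitions by counting sign changes]{Pfaffian definitions of the Weierstrass functions by counting sign changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jones and Schmidt proved that the Weierstrass functions $\wp$ and $\zeta$, and a modified $\sigma$-function, have pfaffian definitions on a fundamental domain whose complexity is bounded by explicit absolute constants. We give a short proof of these theorems, with smaller constants. In place of estimates for elliptic integrals we count the sign changes of two quotients of theta functions.
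\end{abstract}

\maketitle

\section{Introduction}

Once a set has been described by pfaffian equations, Khovanskii's theory \cite{Kh} bounds the number of its connected components in terms of a few integers attached to the description. We use the conventions of \cite{GV} and \cite{JS}. Analytic functions $f_1,\dots,f_r:U\to\R$ on an open set $U\subseteq\R^n$ form a \emph{pfaffian chain} if every first partial derivative of $f_i$ is a real polynomial in the coordinates and $f_1,\dots,f_i$. If these polynomials have degree at most $\alpha$, then a real polynomial of degree at most $\beta$ in the coordinates and $f_1,\dots,f_r$ is a \emph{pfaffian function} of \emph{order} $r$ and \emph{degree} $(\alpha,\beta)$.

A \emph{simple domain} is a set which becomes a product of open intervals, bounded or not, after an affine change of coordinates. A subset of $\R^n$ is \emph{piecewise semipfaffian of format} $(r,\alpha,\beta,n,L,M)$ if it is a union of $L$ pieces, each of which is cut out of a simple domain by the vanishing of at most $M$ pfaffian functions of degree $(\alpha,\beta)$ sharing a chain of order $r$. The projection of such a set to an initial segment of the coordinates is \emph{piecewise subpfaffian} of the same format. Every entry of a format other than $n$ may be increased, by padding chains and repeating pieces. For subpfaffian sets $n$ may be increased too, by adding unused variables. Throughout, $\C$ is regarded as $\R^2$.

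Let $\Omega\subseteq\C$ be a lattice, with Weierstrass functions $\wp_\Omega$, $\zeta_\Omega$ and $\sigma_\Omega$. Choose a basis $\omega_1,\omega_2$ for which $\tau=\omega_2/\omega_1$ has $\Im\tau>0$, $|\Re\tau|\le\frac12$ and $|\tau|\ge1$, and put
\[
\FF=\{r_1\omega_1+r_2\omega_2: 0\le r_1,r_2<1\}\setminus\{0\}.
\]
The main theorem of Jones and Schmidt \cite[Theorem 1]{JS} says that, whatever the lattice, the graph of $\wp_\Omega$ on $\FF$ is piecewise semipfaffian of format $(7,9,1,4,144503,2)$. Our purpose is to give a simple proof of this. We obtain slightly more.

\begin{thm}\label{thmp}
The graph of $\wp_\Omega|_{\FF}$ is piecewise semipfaffian of format $(6,8,1,4,786,1)$.
\end{thm}

Their second theorem gives the format $(9,9,1,6,144503,4)$ for $\zeta_\Omega$. This takes only a few more lines.

\begin{thm}\label{thmz}
The graph of $\zeta_\Omega|_{\FF}$ is piecewise subpfaffian of format $(8,8,1,6,786,1)$.
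\end{thm}

It is shown in \cite{JS} that $\sigma_\Omega$ has no such uniform description. The third theorem there gives instead the format $(17,9,6,10,114565235503,8)$ for
\[
\varphi_\Omega(z)=\exp\left(-\frac{\eta_1z^2}{2\omega_1}+\frac{\pi iz}{\omega_1}\right)\sigma_\Omega(z),
\qquad \eta_1=2\zeta_\Omega(\omega_1/2).
\]
We recover this as well.

\begin{thm}\label{thms}
The graph of $\varphi_\Omega|_{\FF}$ is piecewise subpfaffian of format $(11,8,3,7,369426,6)$.
\end{thm}

For applications to zero estimates and diophantine problems we refer to \cite{JS} and \cite{BJST}.

We keep the plan of \cite{JS}, which starts from Macintyre's observation \cite{Mac} that branches of $\wp^{-1}$ have pfaffian real and imaginary parts. One covers all but finitely many points of the plane by strips and half-planes, and on each of these one takes the branches whose images meet $\FF$. The difficulty is to bound the number of such branches independently of $\Omega$. This amounts to bounding the variation of the \emph{Betti coordinates} of a branch, that is, its real coordinates in the basis $\omega_1,\omega_2$. Jones and Schmidt pass to the Legendre family and write these coordinates as quotients. They bound the denominator from below using modular functions, and the numerators from above using expansions of elliptic integrals, in which a cancellation has to be found as the curve degenerates \cite[Sections 3, 5 and 6]{JS}. For $\varphi$ they go on to estimate iterated integrals \cite[Sections 7--9]{JS}.

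Our argument takes place on a single lattice and involves no integrals. For each Betti coordinate there is a Jacobi elliptic function $J$ whose real part has sign $(-1)^k$ on the line where that coordinate equals the integer $k$. So a path from one of these lines to the next passes through a point at which $J^2\in[-\infty,0]$. Since $J^2$ is a M\"obius transform of $\wp$, the value of $\wp$ at this point lies on a fixed circular arc. But a line segment cannot meet such an arc three separate times. The only estimate needed for Theorems \ref{thmp} and \ref{thmz} is a comparison of a theta series with its largest terms. For Theorem \ref{thms} we add the product formula for $\varphi$ and a count of critical points in the spirit of \cite{Kh}.

For rectangular lattices the functions $J$ are real on the lines in question, and their signs are classical. In that case Armitage \cite{Arm} has used the reality of $\wp$ on these lines to prove a uniform zero estimate. Lemma \ref{sign} below serves as a substitute for reality when the lattice is arbitrary.

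Section \ref{branches} fixes notation and states two propositions, from which the theorems are deduced in Section \ref{reduction}. Sections \ref{theta} and \ref{proofbetti} prove the first proposition. Section \ref{prooflog} proves the second, which is needed only for Theorem \ref{thms}. We assume nothing beyond textbook facts on elliptic and theta functions.

\section{Branches of the inverse}\label{branches}

Dividing $\Omega$ by $\omega_1$ changes each of the three graphs by an invertible linear map, and this does not affect formats. So from now on $\Omega=\Z+\Z\tau$, and we drop the subscript from the Weierstrass functions. We have
\[
|\Re\tau|\le\tfrac12,\qquad \Im\tau\ge\tfrac{\sqrt3}{2}.
\]
The Betti coordinates are the real linear forms $b_1,b_2:\C\to\R$ with $z=b_1(z)+b_2(z)\tau$.

Recall that $\wp'^2=g(\wp)$, where $g(w)=4(w-e_1)(w-e_2)(w-e_3)$, and that
\[
\wp:\C\setminus\tfrac12\Omega\to\C\setminus\{e_1,e_2,e_3\}
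\]
is a covering map with deck transformations $z\mapsto\pm z+\omega$, for $\omega\in\Omega$. In what follows $V$ always denotes a nonempty \emph{convex} open subset of $\C\setminus\{e_1,e_2,e_3\}$. A \emph{branch} on $V$ is a holomorphic function $Z:V\to\C$ with $\wp(Z(w))=w$. As $V$ is simply connected a branch $Z$ exists, and the branches are then exactly the functions $\pm Z+\omega$. Each of them satisfies
\begin{equation}\label{ode}
Z'(w)^2=1/g(w).
\end{equation}

\begin{prop}\label{betti}
For every branch $Z$ on $V$ there are integers $m_1,m_2$ such that
\[
m_j<b_j(Z(w))<m_j+4\qquad(w\in V,\ j=1,2).
\]
\end{prop}

If $Z(V)$ meets $\FF$ then necessarily $-3\le m_1,m_2\le0$. Adding $\omega$ to $Z$ adds $b_j(\omega)$ to $m_j$. Taking both signs into account, we see that
\begin{equation}\label{count}
\text{at most $2\cdot4^2=32$ branches on $V$ have an image meeting $\FF$.}
\end{equation}

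The zeros of $\varphi$ lie in $\Omega$, which $Z(V)$ avoids. So $\varphi\circ Z$ has a holomorphic logarithm $\LL$ on $V$.

\begin{prop}\label{log}
If $Z(V)$ meets $\FF$, then $|\Im\LL(w)-\Im\LL(w')|\le480\pi$ for all $w,w'\in V$.
\end{prop}

These statements take the place of Propositions 4 and 5 of \cite{JS}.

\section{Reducing the theorems to the propositions}\label{reduction}

We first prove a form of Macintyre's observation. Convexity allows us to use the familiar chain for sine and cosine, built from the tangent of the half angle. By the degree of a differential we mean the degree of its coefficients, written as polynomials in the real coordinates and the functions of the chain.

\begin{lem}\label{chain}
For every branch $Z$ on $V$ there are a constant $c\in\C$ and a pfaffian chain $f_1,\dots,f_5$ on $V$, with $\alpha=8$, such that
\[
Z'=cf_3(1+if_2)^2,\qquad Z=f_4+if_5.
\]
\end{lem}

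\begin{proof}
The set $V$ lies on one side of a line through $e_j$, so a continuous argument of $w-e_j$ varies by at most $\pi$ on $V$. By \eqref{ode}, a continuous argument of $Z'$ varies by at most $3\pi/2$. We can therefore write $Z'=ce^{A+iB}$ with $c$ constant, $A$ and $B$ real analytic and real valued, and $|B|\le3\pi/4$. Put
\[
f_1=|g|^{-2},\quad f_2=\tan(B/2),\quad f_3=e^A\cos^2(B/2),\quad f_4+if_5=Z.
\]
These functions are analytic on $V$, and the formula for $Z'$ holds. The differential
\[
dA+i\,dB=-\frac{g'}{2g}\,dw=-\tfrac12f_1g'\overline{g}\,dw
\]
has degree at most $6$. Hence
\begin{align*}
df_1&=-f_1^2\,d(|g|^2), & df_2&=\tfrac12(1+f_2^2)\,dB,\\
df_3&=f_3(dA-f_2\,dB), & df_4+i\,df_5&=cf_3(1+if_2)^2\,dw
\end{align*}
have degrees at most $7$, $8$, $8$ and $3$ respectively, and no $df_i$ involves a function later than $f_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmp}]
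The horizontal lines through $e_1,e_2,e_3$ cut the plane into at most four open strips and half-planes, and so do the vertical lines. Together these sets cover all but at most $9$ points. Call $z\in\FF$ \emph{exceptional} if $\wp(z)$ is one of these points. There are at most $18$ exceptional points.

The set $\FF$ consists of an open parallelogram and two open edges. Each of the three has the form $\{z\in P:\ell(z)=0\}$, where $P$ is an open parallelogram and $\ell$ is $0$, $b_1$ or $b_2$. Consider all tuples $(P,\ell,V,Z)$ in which $(P,\ell)$ is one of these three pairs, $V$ is one of the strips or half-planes, and $Z$ is a branch on $V$ whose image meets $\FF$. By \eqref{count} there are at most $3\cdot8\cdot32=768$ tuples. For each of them define
\[
h(z,w)=|z-Z(w)|^2+\ell(z)^2
\]
on the simple domain $P\times V$.

If $h(z,w)=0$, then $z\in\FF$ and $w=\wp(z)$. Conversely, if $z\in\FF$ is not exceptional, then $w=\wp(z)$ lies in one of our sets $V$, and some branch on $V$ sends $w$ to $z$. So $h(z,w)=0$ for one of the tuples.

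By Lemma \ref{chain}, $dh$ has degree at most $4$. Thus $f_1,\dots,f_5,h$ is a chain, and $h$ has order $6$ and degree $(8,1)$. Finally, a single point is the zero set of the squared distance to it, which is by itself a chain of order one. So the graph is a union of at most $768+18=786$ pieces of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmz}]
For each tuple extend the chain $f_1,\dots,f_5$ by the real functions $f_6,f_7$ with $f_6+if_7=\zeta\circ Z$. The differential $df_6+i\,df_7=-wZ'\,dw$ has degree at most $4$. On $P\times\C\times V$, with coordinates $(z,\xi,w)$, extend it once more by
\[
h(z,w)+|\xi-f_6-if_7|^2,
\]
whose differential has degree at most $5$. This function has order $8$ and degree $(8,1)$. Take the union of these zero sets, together with the points $(z,\zeta(z),0)$ for exceptional $z$. Its projection to $(z,\xi)$ is the graph of $\zeta|_{\FF}$.
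\end{proof}

\begin{proof}[Proof of Theorem \ref{thms}]
For each tuple fix a logarithm $\LL$ of $\varphi\circ Z$. On the simple domain $P\times\C\times V\times(-\pi,\pi)$, with coordinates $(z,\xi,w,s)$, extend $f_1,\dots,f_7$ by
\[
f_8+if_9=\LL(w),\qquad f_{10}=\tan(s/2),\qquad f_{11}=e^{f_8}\cos^2(s/2).
\]
This is a chain with $\alpha=8$, because
\begin{gather*}
d\LL=(\zeta\circ Z-\eta_1Z+\pi i)Z'\,dw,\\
df_{10}=\tfrac12(1+f_{10}^2)\,ds,\qquad df_{11}=f_{11}(df_8-f_{10}\,ds)
\end{gather*}
have degree at most $5$. For $k\in\Z$ consider the system
\[
\ell(z)=0,\quad z=f_4+if_5,\quad f_9=s+k\pi,\quad \xi=(-1)^kf_{11}(1+if_{10})^2.
\]
It consists of six real equations of degree at most $3$. They imply that $z\in\FF$ and $\xi=e^{\LL(w)}=\varphi(z)$. Conversely, every zero $(z,w)$ of $h$ extends to a solution with $k=\lfloor f_9(w)/\pi\rfloor$. By Proposition \ref{log}, at most $481$ values of $k$ arise in this way for each tuple. Adding the points $(z,\varphi(z),0,0)$ for exceptional $z$, we obtain at most $768\cdot481+18=369426$ pieces whose union projects onto the graph of $\varphi|_{\FF}$.
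\end{proof}

\section{Bounding the argument of $\theta$}\label{theta}

Let
\[
\theta(z)=\sum_{n\in\Z}e^{\pi in^2\tau+2\pi inz}.
\]
This is an even entire function whose zeros are simple and form the set $\frac12(1+\tau)+\Omega$. It satisfies
\begin{equation}\label{quasi}
\theta(z+1)=\theta(z),\qquad\theta(z+\tau)=e^{-\pi i\tau-2\pi iz}\theta(z);
\end{equation}
see \cite[\S\S21.11--21.12]{WW}. We need to know roughly where its values lie on the lines $\R$ and $\R\tau$. On the second line it is convenient to use
\[
G(t)=e^{\pi i\tau t^2}\theta(t\tau)=\sum_{n\in\Z}e^{\pi i\tau(n+t)^2}.
\]

\begin{lem}\label{sector}
Each of the sets $\theta(\R)$ and $G(\R)$ lies in an open sector with vertex $0$ and angle $\pi/2$.
\end{lem}

\begin{proof}
Put $\rho=e^{-\pi\Im\tau}$. Then $\rho\le e^{-\pi\sqrt3/2}<1/11$, and so
\[
\varepsilon=2\sum_{n\ge1}\rho^{n^2}\le\frac{2\rho}{1-\rho}<\frac15<\sin\frac\pi8.
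\]
Thus an error of modulus at most $\varepsilon$ moves the argument of a number of modulus at least $1$ by less than $\pi/8$. Since $|\theta(t)-1|\le\varepsilon$ for real $t$, this deals with $\theta$.

The function $G$ is even, has period $1$, and on $\R$ is replaced by its conjugate when $\tau$ is replaced by $-\overline\tau$. So we may assume that $t$ and $x=\Re\tau$ both lie in $[0,\frac12]$. Separating the terms $n=0$ and $n=-1$, write
\[
G(t)=e^{\pi i\tau t^2}(1+v+R),\qquad v=e^{\pi i\tau(1-2t)}.
\]
The $n$th term of $R$ has modulus $\rho^{n^2+2nt}$. The exponent is at least $n^2$ for $n\ge1$ and at least $(n+1)^2$ for $n\le-2$, so $|R|\le\varepsilon$. Next, $|v|\le1$ and $\arg v=\pi x(1-2t)\in[0,\pi/2]$. It follows that $|1+v|\ge1$ and $0\le\arg(1+v)\le\frac12\arg v$. Therefore
\[
0\le\pi xt^2+\arg(1+v)\le\pi x\left(t^2-t+\tfrac12\right)\le\frac\pi4 .
\]
Allowing for $R$, we find that $G(t)\ne0$ and $-\pi/8<\arg G(t)<3\pi/8$.
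\end{proof}

\section{Proof of Proposition \ref{betti}}\label{proofbetti}

Put
\[
J_1(z)=e^{\pi i(z+\tau/4)}\frac{\theta(z+\tau/2)}{\theta(z)},\qquad
J_2(z)=\frac{\theta(z+1/2)}{\theta(z)}.
\]
Up to normalization these are Jacobi's functions $\operatorname{cd}$ and $\operatorname{nd}$. By \eqref{quasi} they are even and satisfy
\begin{equation}\label{anti}
J_j(z+\omega)=(-1)^{b_j(\omega)}J_j(z)\qquad(\omega\in\Omega).
\end{equation}
So $J_j^2$ is an even elliptic function, and hence a rational function of $\wp$. Modulo $\Omega$ it has just one pole, which is double. The rational function therefore has degree one, that is,
\[
J_j^2=\mu_j\circ\wp
\]
for a M\"obius transformation $\mu_j$.

\begin{lem}\label{sign}
If $b_j(z)=k$ is an integer, then $J_j(z)$ is finite and $(-1)^k\Re J_j(z)>0$.
\end{lem}

\begin{proof}
By \eqref{anti} we may take $k=0$. For real $t$ we have
\[
J_1(t\tau)=\frac{G(t+1/2)}{G(t)},\qquad J_2(t)=\frac{\theta(t+1/2)}{\theta(t)},
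\]
and both quotients have positive real part by Lemma \ref{sector}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{betti}]
It is enough to show that the interval $b_j(Z(V))$ contains at most three integers. Suppose that it contains $k$ and $k+3$, with $k\in\Z$. By convexity and the intermediate value theorem there are points $w_0,w_1,w_2,w_3$, in this order on a segment in $V$, with $b_j(Z(w_n))=k+n$. Let
\[
C=\mu_j^{-1}\big((-\infty,0]\cup\{\infty\}\big),
\]
an arc of a circle on the Riemann sphere. A point $w\in V$ lies on $C$ exactly when $J_j(Z(w))\in i\R\cup\{\infty\}$.

By Lemma \ref{sign}, the numbers $\Re J_j(Z(w_n))$ are nonzero and alternate in sign. So $C$ contains none of the $w_n$, but it meets each of the three open segments $(w_0,w_1)$, $(w_1,w_2)$ and $(w_2,w_3)$. Three points determine a circle, so $C$ lies on the circle formed by $\infty$ and the line through the $w_n$. Removing $w_1$ and $w_2$ splits this circle into two components, and $C$ meets both. This is impossible, as $C$ is connected.
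\end{proof}

The proofs of Theorems \ref{thmp} and \ref{thmz} are now complete.

\section{Proof of Proposition \ref{log}}\label{prooflog}

Put $q=e^{2\pi i\tau}$ and $u=e^{2\pi iz}$. We use the product formula
\begin{equation}\label{product}
\varphi(z)=c_0\prod_{n\ge0}(1-q^nu)(1-q^{n+1}/u),
\end{equation}
in which $c_0\ne0$ depends only on $\tau$ \cite[Chapter 18, \S2]{Lang}. It gives $\varphi(z+\tau)=-u^{-1}\varphi(z)$. Hence for each $k\in\Z$ there is a constant $c_k'\neq0$ with
\begin{equation}\label{shift}
\varphi(z)=c_k'e^{-2\pi ikz}\varphi(z-k\tau).
\end{equation}
Let $S_k$ be the horizontal strip $k\le b_2\le k+1$.

\begin{lem}\label{strip}
Along a path from $z$ to $z'$ in $S_k\setminus\Omega$, the net change of a continuous argument of $\varphi$ has modulus at most $3\pi+2\pi|k|\,|\Re(z'-z)|$.
\end{lem}

\begin{proof}
By \eqref{shift} we may take $k=0$. On $S_0\setminus\Omega$ each of the two factors with index $n$ in \eqref{product} has the form $1-v$, with $v\ne1$ and $|v|\le|q|^n$. Its principal argument is continuous and has modulus at most $\arcsin|v|\le\frac\pi2|q|^n$. The sum of these arguments is a continuous argument of $\varphi/c_0$, of modulus at most $\pi/(1-|q|)<3\pi/2$.
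\end{proof}

\begin{proof}[Proof of Proposition \ref{log}]
We may assume that $w\ne w'$. Let $\gamma(t)=Z(w+t(w'-w))$ for $0\le t\le1$. We have to bound the net change of the argument of $\varphi$ along $\gamma$.

By \eqref{ode}, $p(t)=\gamma'(t)^{-2}$ is a cubic polynomial with no zero in $[0,1]$. Every zero of $\Im\gamma'$ is a zero of $\Im p$, so there are at most three unless $\Im p$ vanishes identically. In that case $p$ is real and of constant sign on $[0,1]$, so $\Im\gamma'$ vanishes either everywhere or nowhere. Since $b_2(z)=\Im z/\Im\tau$, in all cases $\gamma$ splits into at most four arcs on which $b_2$ is weakly monotone.

By Proposition \ref{betti}, and because $Z(V)$ meets $\FF$, the path $\gamma$ lies in the union of four consecutive strips $S_k$, all with $|k|\le3$. So each of these arcs splits into at most four arcs, each lying in a single one of these strips. On such an arc $\Re z=b_1+b_2\Re\tau$ varies by at most $4+\frac12$, again by Proposition \ref{betti}. Lemma \ref{strip} now bounds the net change along $\gamma$ by
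\[
16\left(3\pi+2\pi\cdot3\cdot\tfrac92\right)=480\pi.\qedhere
\]
\end{proof}

\end{document}
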